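\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Devron Property for Laplace Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Tsarev extended the cascade method of Laplace to strictly hyperbolic linear systems of any order in the plane, and conjectured that the extended method detects every generalized factorization. We prove this conjecture. In analogy with M. Glick's work on the Devron property, we view the block triangular systems as the singular states of the cascade and compute how many steps it takes to reach them. We also prove Tsarev's conjecture on constant coefficients, with a sharp bound on the number of steps, and give an explicit stopping rule for Fuchsian systems of every size.
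\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{secIntro}
Consider a linear system in two independent variables
\begin{equation} \label{eqSystem}
X_iu_i = \sum_{k=1}^n \alpha_{ik}u_k \qquad (1\le i\le n),
\end{equation}
where $X_1,\ldots,X_n$ are pairwise nonproportional vector fields. Every strictly hyperbolic equation of order $n$ in the plane can be put in this form \cite{T2}. Call $S \subseteq [n]=\{1,\ldots,n\}$ \emph{closed} if $\alpha_{ik}=0$ whenever $i \in S$ and $k\notin S$. The unknowns indexed by a closed set obey a smaller system, so solving \eqref{eqSystem} breaks into two easier problems.

A system can break up in this way although no closed set is visible, because the smaller system may be satisfied by combinations of high derivatives of the $u_i$. S. Tsarev \cite{T1,T3} calls this a generalized factorization. For $n=2$ the classical way to look for one is the method of Laplace \cite{D}. One applies a certain differential substitution repeatedly and waits for an off-diagonal coefficient to vanish. Tsarev proved that, for $n=2$, this happens precisely when a generalized factorization exists (see \cite[Theorem 5]{T3}).

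For larger $n$, after early work of J. Le Roux \cite{LR}, Tsarev \cite{T2} defined a transformation $T_{ik}$ for each nonzero off-diagonal coefficient $\alpha_{ik}$. He conjectured in \cite[Section 1]{T2} that these transformations give an algorithm for generalized factorization and for solution in closed form, once the complexity of the answer is limited. In \cite[Section 3.4]{T3} he conjectured that for constant coefficients they are equivalent to eliminating unknowns and factoring the resulting equation. He also noted there that no stopping criterion is known. The difficulty is that there are now up to $n(n-1)$ choices at each step, some of which may be unavailable, and nothing evidently steers the process toward a hidden factor.

Our problem has a parallel in M. Glick's paper \cite{G}. It studies birational maps through their most singular inputs, such as an entire layer of zeros in the octahedron recurrence. Glick shows that a second such layer lies at a predictable distance from the first, and calls this the Devron property. The intervening values are minors of growing size, and a rank bound says when they run out. The property has since been found in many other geometric systems \cite{ATM}.

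Fix $S$, and define an \emph{$S$-cascade} by applying transformations $T_{ik}$ with $i\in S$ and $k\notin S$ for as long as one is available. Its singular states are exactly the systems in which $S$ is closed. The conjecture is therefore a statement about the distance to a singular layer. Each factor has a type $S \subseteq [n]$, recording which characteristics it involves, and each type that occurs has a defect $\delta(S)\ge 0$. Both are defined in Section~\ref{secDefect}.

\begin{thm} \label{thmMain}
Let $S$ be a nonempty proper subset of $[n]$.
\begin{enumerate}
\item If \eqref{eqSystem} has a factor of type $S$, then every $S$-cascade ends after exactly $\delta(S)$ steps, at a system in which $S$ is closed. No shorter sequence of transformations makes $S$ closed.
\item Otherwise, no sequence of transformations makes $S$ closed, and every $S$-cascade is infinite.
\end{enumerate}
\end{thm}

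In particular there is no need to search among the possible choices. A factor of type $S$ cut out by equations of order at most $d$ is found within $|S|d+\binom{|S|}{2}$ steps. Finitely many cascades produce a block triangular system with irreducible diagonal blocks. This system is triangular whenever the original one has a complete solution in terms of arbitrary functions and their derivatives. Together these statements prove the conjecture of \cite{T2}, over an arbitrary differential field of characteristic zero.

We next turn to bounds on $\delta(S)$ that can be read off from the coefficients. For constant coefficients, the $S$-cascade ends exactly when the determinant of the system has a corresponding factor, which proves the conjecture of \cite{T3}. It then takes at most $|S|(n-|S|)$ steps. This number is the generic distance between two opposite singular layers, so we get a Devron property in the original sense.

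The last class we treat consists of systems with constant characteristics and rational coefficients that have simple poles and vanish at infinity. As in \cite{G}, we express the quantities met along the cascade as determinants and control them by rescaling. The result is an explicit stopping rule, and hence an algorithm for the complete generalized factorization of such a system, for every $n$ and for factors of every size. We do not obtain a stopping rule for arbitrary rational coefficients.

Several ingredients have antecedents. D. Grigoriev and F. Schwarz \cite{GS} proved, for scalar operators, that there is at most one maximal factor of each type. They also ask for an algorithm producing such factors. That Laplace transformations of conjugate nets act as lattice shifts of a tau function is known from \cite{DMMMS}. The local analysis in Section~\ref{secFuchs} is modeled on the Schlesinger transformations of \cite{JM} and on the use of Fuchs' relation in factoring ordinary differential operators.

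Section~\ref{secDef} defines the transformations and works an example. Section~\ref{secDefect} introduces the defect, and Section~\ref{secCascade} proves Theorem~\ref{thmMain} and its corollaries. Constant coefficients are the subject of Section~\ref{secConstant}. Section~\ref{secTau} develops the determinants needed for the stopping rule of Section~\ref{secFuchs}. These last two sections are independent of Section~\ref{secConstant}. We close with some open problems in Section~\ref{secConj}.

\section{Main definitions} \label{secDef}
Let $K$ be a field of characteristic zero with commuting derivations $\partial_x,\partial_y$. Let $D=K[\partial_x,\partial_y]$ be the ring of differential operators, and let $D_d$ consist of those of order at most $d$. A \emph{vector field} is an element of $K\partial_x+K\partial_y$. Fix pairwise nonproportional vector fields $X_1,\ldots,X_n$, and one more vector field $Y$ proportional to none of them.

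We identify the system \eqref{eqSystem} with its matrix $A=(\alpha_{ik})$ over $K$. Let $M=M(A)$ be the left $D$-module with generators $u_1,\ldots,u_n$ and relations \eqref{eqSystem}. Its elements are the linear differential expressions in a general solution.

\begin{defin}
A \emph{factor} of $A$ is a submodule $N\subset M$ such that $N$ and $M/N$ are both infinite dimensional over $K$. Say that $A$ is \emph{irreducible} if it has no factor.
\end{defin}

This is the generalized factorization of \cite[Section 3.2]{T3}, in which systems with finite dimensional solution spaces are regarded as trivial. For a scalar operator $L$ one has $M=D/DL$, and the factors correspond to the proper nonholonomic overideals of $DL$ studied in \cite{GS}.

Let $V$ be the $K$-span of the $u_i$, and let $F_d=D_dV$, with $F_{-1}=0$. The \emph{degree} of $w \in M$ is the least $d$ with $w\in F_d$.

\begin{lem} \label{lemBasis}
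The elements $Y^au_j$ with $0\le a\le d$ and $j \in [n]$ form a basis of $F_d$. For $w\in F_d$, let $\sigma_d^j(w)$ be the coefficient of $Y^du_j$. If $X$ is a vector field, then $\sigma_{d+1}^j(Xw)=c\,\sigma_d^j(w)$, where $c \in K$ is determined by $X-cY\in KX_j$.
\end{lem}

\begin{proof}
Let $r_j \in D^n$ be the $j$th relation, and let $\xi_j$ be the symbol of $X_j$ in the polynomial ring $\gr D$. The symbol of $r_j$ is $\xi_je_j$. These lie in different components, so no cancellation occurs at the top order of a combination $\sum P_jr_j$. Hence $\gr M=\bigoplus_j \gr D/(\xi_j)$. Each summand is a polynomial ring in the symbol of $Y$, and both claims follow.
\end{proof}

Write $\sigma_d=(\sigma_d^1,\ldots,\sigma_d^n)$. The scalar $c$ vanishes exactly when $X$ is proportional to $X_j$. Note also that $M$ is a free $K[Y]$-module of rank $n$.

\begin{prop} \label{propLaplace}
Suppose $i \ne k$ and $\alpha_{ik}\neq0$. Let $W$ be the span of the $u_s$ with $s\ne k$, and let $\overline V=W+KX_ku_i$. Then $\overline V$ has a basis of the form
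\begin{displaymath}
\bar u_k=u_i,\qquad \bar u_i=\alpha_{ik}^{-1}(X_ku_i+w),\qquad \bar u_j=u_j-\kappa_ju_i \quad (j\ne i,k),
\end{displaymath}
with $w\in W$ and $\kappa_j \in K$, such that $X_j\bar u_j\in \overline V$ for all $j$. If $\overline A$ is the resulting system for the $\bar u_j$, then $\bar\alpha_{ki}=\alpha_{ik}$ and the natural map $M(\overline A)\to M$ is an isomorphism.
\end{prop}

\begin{proof}
Elements of the stated form make up a basis, since $X_ku_i$ has degree one. Work modulo $\overline V$. Then $X(fv)\equiv fXv$ for every vector field $X$, $f\in K$ and $v\in\overline V$. The system gives $X_su_s\equiv\alpha_{sk}u_k$ for all $s$.

For $j\neq i,k$ write $X_i=\beta_jX_j+\gamma_jX_k$, where $\beta_j,\gamma_j\ne0$. Then $\alpha_{ik}u_k\equiv X_iu_i\equiv\beta_jX_ju_i$. So $\kappa_j=\alpha_{jk}\beta_j/\alpha_{ik}$ gives $X_j\bar u_j\equiv0$. Clearly $X_k\bar u_k\equiv 0$.

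It remains to find $w$. Expand
\begin{displaymath}
X_iX_ku_i=X_k\Big(\sum_s\alpha_{is}u_s\Big)+[X_i,X_k]u_i.
\end{displaymath}
The commutator is a combination of $X_i$ and $X_k$. Also $X_ku_j\equiv\gamma_j^{-1}(X_iu_j-\beta_j\alpha_{jk}u_k)$ for $j\ne i,k$. So $X_iX_ku_i$ is congruent to a combination of $u_k\equiv\alpha_{ik}^{-1}X_iu_i$ and the $X_iu_j$ with $j \neq i,k$. It is therefore congruent to $-X_iw$ for some $w\in W$, and then $X_i\bar u_i\equiv0$.

The space $W$ is spanned by the $\bar u_s$ with $s\ne i$, and $X_k\bar u_k=\alpha_{ik}\bar u_i-w$. Hence $\bar\alpha_{ki}=\alpha_{ik}$. Since $u_k\in D_1W$, the map $M(\overline A)\to M$ is onto. Both sides are free of rank $n$ over the Noetherian ring $K[Y]$, so it is an isomorphism.
\end{proof}

\begin{defin}
The passage from $A$ to $\overline A$ is the \emph{Laplace transformation} $T_{ik}$, and $\alpha_{ik}$ is its \emph{pivot}. A \emph{rescaling} multiplies each unknown by a nonzero element of $K$. A \emph{chain} is a finite sequence of Laplace transformations and rescalings. Its \emph{displacement} $m\in\mathbb Z^n$ is the sum of $e_i-e_k$ over the transformations $T_{ik}$ that it uses.
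\end{defin}

By Lemma~\ref{lemBasis} applied to $\overline A$, the line $K\bar u_j$ consists of all $v\in\overline V$ with $X_jv\in\overline V$. So $\overline V$ determines $\overline A$ up to rescaling. The new unknowns of \cite[Section 3]{T2} span this same space, so $T_{ik}$ is Tsarev's transformation, with labels chosen to keep $\bar u_j$ paired with $X_j$. Since $W+KX_i\bar u_k=V$, applying $T_{ki}$ to $\overline A$ returns $A$ up to rescaling. Thus every chain can be reversed. We regard the unknowns of all systems in a chain as elements of the one module $M$.

\begin{ex} \label{exFirst}
This example is from \cite{T2}. Let $X_1=\partial_x$, $X_2=\partial_y$ and $X_3=\partial_x+\partial_y$. The transformation $T_{13}$ acts by
\begin{displaymath}
\left[\begin{array}{rrr} 1&2&1\\ -6&1&2\\ 12&6&1\end{array}\right]
\longmapsto
\left[\begin{array}{rrr} 1&0&0\\ 2&1&0\\ 1&2&1\end{array}\right],
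\end{displaymath}
where $\bar u_3=u_1$, $\bar u_2=u_2+2u_1$ and $\bar u_1=X_3u_1-u_1-2\bar u_2$. The sets $\{1\}$ and $\{1,2\}$ have become closed. Theorem~\ref{thmMain} predicts that $T_{12}$ also closes $\{1\}$ in one step, and that $T_{23}$ does the same for $\{1,2\}$.
\end{ex}

\section{The defect of a submodule} \label{secDefect}
In \cite{G} the distance between singular layers is governed by a rank. The purpose of this section is to find the number that plays this role for a cascade.

For a submodule $N\subseteq M$, let $N_d=N\cap F_d$ and $\gr_dN=\sigma_d(N_d)\subseteq K^n$. The \emph{type} of $N$ is the set of $j$ such that $\sigma_d^j$ is nonzero on $N_d$ for some $d$. Let $K^S \subseteq K^n$ be the coordinate subspace indexed by $S$, and let $Q_j$ be the product, in any order, of the $X_l$ with $l\ne j$.

\begin{lem} \label{lemType}
Let $N$ have type $S$.
\begin{enumerate}
\item The spaces $\gr_dN$ increase with $d$, and they equal $K^S$ for large $d$.
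\item We have $j\notin S$ if and only if, for each $w\in N$, the degree of $Q_j^tw$ is at most $(n-2)t+O(1)$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $Y$ shows that $\gr_dN\subseteq\gr_{d+1}N$. By Lemma~\ref{lemBasis}, the operator $Q_j$, which has order $n-1$, multiplies the $j$th component of $\sigma$ by a nonzero scalar and kills the others. If $w \in N_d$ and $\sigma_d^j(w)\ne0$, it follows that $e_j\in\gr_{d+n-1}N$ and that $Q_j^tw$ has degree $d+(n-1)t$. If $j\notin S$, then $Q_j$ raises degrees in $N$ by at most $n-2$.
\end{proof}

\begin{defin}
The \emph{defect} of a submodule $N$ of type $S$ is
\begin{displaymath}
\delta(N)=\sum_{d\ge0}\big(|S|-\dim\gr_dN\big).
\end{displaymath}
\end{defin}

This is a nonnegative integer, and
\begin{equation} \label{eqHilbert}
\dim N_d=|S|(d+1)-\delta(N) \qquad\text{for large } d.
\end{equation}
So $N$ is a factor exactly when $S\ne\emptyset,[n]$. By the second part of Lemma~\ref{lemType}, the type of a sum of submodules is the union of their types. If some submodule has type $S$, there is therefore a largest one $N_S$. In this case say that $S$ \emph{occurs}, and put $\delta(S)=\delta(N_S)$. This is the least defect of any submodule of type $S$.

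\begin{lem} \label{lemClosed}
A set $S$ is closed if and only if it occurs and $\delta(S)=0$. In this case $N_S$ is generated by the $u_i$ with $i\in S$.
\end{lem}

\begin{proof}
If $S$ is closed, the submodule generated by these $u_i$ is spanned by the $Y^au_i$ with $i\in S$. It has type $S$ and defect zero, so no larger submodule has type $S$. Conversely, if $\delta(S)=0$, then $N_S\cap V$ is the span of the $u_i$ with $i\in S$. For such $i$ the element $X_iu_i$ lies in $N_S\cap V$, so $S$ is closed.
\end{proof}

\begin{prop} \label{propDrift}
A chain does not change the type of any submodule. If the chain has displacement $m$, then it lowers the defect of a submodule of type $S$ by
\begin{displaymath}
m(S)=\sum_{j\in S}m_j.
\end{displaymath}
\end{prop}

\begin{proof}
Rescaling changes neither type nor defect, so consider a single $T_{ik}$. Let $\overline F_d$ and $\bar\sigma_d$ belong to $\overline A$, and let $W$ be as in Proposition~\ref{propLaplace}. Since $u_k\in D_1W$, the space $D_dW$ contains $F_{d-1}$. It also contains $Y^du_s$ for $s\ne k$, and $\sigma_d^k$ vanishes on it. The same reasoning applies to $\overline A$ with $i$ and $k$ interchanged. Therefore
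\begin{equation} \label{eqCommon}
\{w\in F_d:\sigma_d^k(w)=0\}=D_dW=\{w\in\overline F_d:\bar\sigma_d^i(w)=0\}.
\end{equation}
In particular the two degree functions differ by at most one. By the second part of Lemma~\ref{lemType}, types are unchanged.

Let $N$ have type $S$ and let $d$ be large. By \eqref{eqCommon}, the space $N\cap D_dW$ has codimension one in $N\cap F_d$ if $k\in S$, and codimension zero otherwise. Likewise it has codimension one in $N\cap\overline F_d$ if $i\in S$, and codimension zero otherwise. The claim now follows from \eqref{eqHilbert}.
\end{proof}

The last lemma of this section compares the defect with the order of the equations defining a factor. Its proof adapts the usual argument for the Grauert--M\"ulich theorem \cite{OSS}.

\begin{lem} \label{lemOrder}
If $N \neq 0$ has type $S$ and is generated by elements of degree at most $d$, then $\delta(N)\le|S|d+\binom{|S|}{2}$.
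\end{lem}

\begin{proof}
Suppose $t\ge d$ and $\gr_{t+1}N=\gr_tN$. Then $N_{t+1}=N_t+YN_t$, so $X_1N_t\subseteq K[Y]N_t$. Since $X_1K[Y]\subseteq K[Y]X_1+K[Y]$, it follows that $K[Y]N_t$ is a $D$-module. It contains the generators, so it equals $N$. Because $YN_{t-1}\subseteq N_t$, the module $N$ is spanned by $N_{t-1}$ and the elements $Y^aw$, where $w$ runs over a basis of $N_t$ modulo $N_{t-1}$. Hence $\gr_{t+a}N=\gr_tN$ for all $a \geq 0$, and $\gr_tN=K^S$.

So $\dim\gr_tN$ increases strictly from $t=d$ until it reaches $|S|$. It is positive at $t=d$, and the bound follows.
\end{proof}

\section{Cascades} \label{secCascade}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose $S$ occurs. By Lemma~\ref{lemClosed}, a transformation $T_{ik}$ with $i\in S$ and $k\notin S$ is available exactly when $\delta(S)>0$. By Proposition~\ref{propDrift}, it lowers $\delta(S)$ by one, and no transformation lowers it by more. This proves the first part.

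If some chain makes $S$ closed, then $S$ occurs for the final system by Lemma~\ref{lemClosed}. It then occurs for $A$ by Proposition~\ref{propDrift}. This proves the second part.
\end{proof}

Combining the theorem with Lemma~\ref{lemOrder} gives an algorithm for finding factors of limited complexity.

\begin{cor}
If $A$ has a factor of type $S$ generated by expressions of order at most $d$ in the $u_j$, then every $S$-cascade ends within $|S|d+\binom{|S|}{2}$ steps.
\end{cor}

\begin{cor} \label{corComplete}
Suppose the sets $\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_h=[n]$ all occur. Run cascades for $S_{h-1},\ldots,S_1$ in this order. After at most $\sum_l\delta(S_l)$ steps, all of the $S_l$ are closed. If the sequence of sets cannot be refined by another set that occurs, then the diagonal blocks of the final system are irreducible.
\end{cor}

\begin{proof}
Consider a step $T_{ik}$ of the $S_l$-cascade, and suppose the larger sets are already closed. As $i\in S_l$ and the pivot is nonzero, both $i$ and $k$ lie in each larger set. So those sets keep defect zero. The index $k$ lies in none of the smaller sets, so their defects do not increase. This proves the first claim.

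The module of the $l$th diagonal block is $N_{S_l}/N_{S_{l-1}}$. By \eqref{eqHilbert}, a factor of this module would pull back to a submodule of $M$ with type strictly between $S_{l-1}$ and $S_l$.
\end{proof}

We now come to solutions in closed form. Let $\widetilde K$ be a differential extension of $K$, and let $\widetilde D$ and $\widetilde M$ be obtained by extending scalars. Suppose $t$ is a nonconstant first integral of $X_j$. A nonzero solution
\begin{displaymath}
u=c_0f(t)+c_1f'(t)+\cdots+c_df^{(d)}(t), \qquad c_a\in\widetilde K^n,
\end{displaymath}
depending on an arbitrary function $f$ gives a nonzero homomorphism $\widetilde M\to\widetilde D/\widetilde DX_j$. Call any such homomorphism a \emph{progressing wave} along $X_j$.

\begin{cor} \label{corWave}
The sets that occur, and their defects, are the same over $K$ and over $\widetilde K$. If $A$ has a progressing wave along each $X_j$ over some extension, then a chain defined over $K$ takes $A$ to a triangular system.
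\end{cor}

\begin{proof}
A cascade over $K$ is also a cascade over $\widetilde K$, so the first claim follows from Theorem~\ref{thmMain}. For the second we may now assume that $K=\widetilde K$.

Let $N$ be the kernel of a progressing wave along $X_j$. Nonzero submodules of $D/DX_j$ are infinite dimensional, so the type of $N$ is not $[n]$. Let $l\neq j$. The element $X_j^tu_l$ has degree $t$, and its image under $\sigma_t$ is a nonzero multiple of $e_l$. On the other hand $X_j$ does not raise degrees in $D/DX_j$. So some nontrivial combination of the $X_j^tu_l$ lies in $N$, and $l$ belongs to the type of $N$. Thus $[n]\setminus\{j\}$ occurs.

If $N$ and $N'$ have types $S$ and $S'$, then
\begin{displaymath}
\dim(N_d\cap N'_d)\ge\dim N_d+\dim N'_d-\dim(N+N')_d=|S\cap S'|d+O(1).
\end{displaymath}
Hence $N\cap N'$ has type $S\cap S'$. It follows that every subset of $[n]$ occurs, and Corollary~\ref{corComplete} applies with blocks of size one.
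\end{proof}

Let $S^c=[n]\setminus S$. The systems in which $S^c$ is closed are singular for the cascade run backward, just as those in which $S$ is closed are singular for the cascade run forward. The next result gives the distance between the two layers.

\begin{prop} \label{propWidth}
If $S$ and $S^c$ both occur, then $N_S\cap N_{S^c}=0$ and
\begin{displaymath}
\delta(S)+\delta(S^c)=\dim_K M/(N_S+N_{S^c}).
\end{displaymath}
\end{prop}

\begin{proof}
The leading terms of $w\in N_S$ and $w'\in N_{S^c}$ lie in complementary coordinate subspaces. So the degree of $w+w'$ is the larger of the two degrees. Hence the sum of the two submodules is direct, and it meets $F_d$ in $(N_S)_d\oplus(N_{S^c})_d$. Now use \eqref{eqHilbert}.
\end{proof}

\section{Constant coefficients} \label{secConstant}
In this section $K$ is a field of constants, so that $D$ is a commutative polynomial ring. By Corollary~\ref{corWave}, allowing factors with variable coefficients would make no difference. Let
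\begin{displaymath}
P=\det\big(\diag(X_1,\ldots,X_n)-A\big)\in D.
\end{displaymath}
This is the scalar equation obtained by eliminating unknowns, and its top degree part is $X_1\cdots X_n$. It annihilates $M$ and generates the zeroth Fitting ideal of $M$. In particular a chain changes $P$ by at most a scalar. In Example~\ref{exFirst} we have $P=(X_1-1)(X_2-1)(X_3-1)$.

\begin{thm} \label{thmConstant}
Let $|S|=r$, where $0<r<n$. The $S$-cascades of $A$ end if and only if $P$ has a factor with top degree part $\prod_{i\in S}X_i$. In this case they end within $r(n-r)$ steps. For a generic system in which $S^c$ is closed, they end after exactly $r(n-r)$ steps.
\end{thm}

\begin{proof}
If a cascade ends, then the matrix has become block triangular and $P$ factors as claimed. Conversely, let $P=P'P''$, where the top degree parts of $P'$ and $P''$ are the products of the $X_j$ over $S$ and $S^c$. The submodule $N=P''M$ is killed by $P'$, so its type is contained in $S$ by Lemma~\ref{lemBasis}. The elements $P''u_i$ with $i\in S$ show that $\gr_{n-r}N=K^S$. Therefore $S$ occurs and $\delta(S)\le r(n-r)$.

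If $S^c$ is closed, then $P$ has such a factorization. The nonvanishing of the pivots along a given sequence of transformations is a Zariski open condition. So it remains to find one such system with $\delta(S)\ge r(n-r)$.

Choose the $\alpha_{jj}$ so that no three of the lines $X_j=\alpha_{jj}$ in $\operatorname{Spec}D$ are concurrent. Let $\alpha_{ik}=1$ for $i\in S$ and $k\notin S$, and let the other entries be zero. There are $r(n-r)$ points $p$ where a line indexed by $S$ meets a line indexed by $S^c$. At each of them $\diag(X_j)-A$ has rank $n-1$, so the localization $M_p$ is cyclic and hence indecomposable.

The module $P'N_S$ has type contained in both $S$ and $S^c$, so it is zero. Similarly $P''N_{S^c}=0$. The support of $M_p$ contains both lines through $p$, so $M_p$ equals neither $(N_S)_p$ nor $(N_{S^c})_p$. Being indecomposable, it is not their direct sum either. Thus $M/(N_S+N_{S^c})$ is nonzero at all $r(n-r)$ points. Since $\delta(S^c)=0$, Proposition~\ref{propWidth} completes the proof.
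\end{proof}

\begin{rmk}
The two opposite kinds of block triangular matrices thus behave like a Devron pair \cite[Section 2]{G} of width $r(n-r)$. The only difference is that a sequence of maps $T_{ik}$ replaces the iterates of a single map. The bound on the rank, which in \cite{G} comes from periodicity, comes here from the number of intersections of two plane curves.
\end{rmk}

\section{Determinants} \label{secTau}
From now on $K=\mathbb C(x,y)$, $Y=\partial_y$ and $X_j=\partial_x-\lambda_j\partial_y$, where the $\lambda_j$ are distinct constants. Any constant characteristics take this form after a linear change of coordinates. With $\Lambda=\diag(\lambda_j)$, the system reads $\partial_xu=(\Lambda Y+A)u$.

Our aim is to express the pivots of a chain as ratios of determinants. The formula will take the place of Dodgson's formula for the octahedron recurrence in \cite{G}. Give a derivative of order $b$ of an entry of $A$ the \emph{weight} $b+1$. A \emph{polynomial of weight $a$} is a complex linear combination of products of such derivatives, each of total weight $a$.

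We use formal pseudodifferential operators in $Y$, writing coefficients on the left. The following diagonalization is standard (compare \cite{DS}).

\begin{lem}
There are series $\Psi=I+\sum_{a\ge1}\Psi_aY^{-a}$ and $\Delta=\sum_{a\ge0}\Delta_aY^{-a}$ with
\begin{displaymath}
(\Lambda Y+A)\Psi=\Psi_x+\Psi(\Lambda Y+\Delta).
\end{displaymath}
Here $\Psi_a$ is off-diagonal with entries polynomial of weight $a$, and $\Delta_a$ is diagonal with entries polynomial of weight $a+1$. Moreover $\Delta_0=\diag(\alpha_{jj})$.
\end{lem}

\begin{proof}
The coefficient of $Y^{-a}$ expresses $[\Lambda,\Psi_{a+1}]-\Delta_a$ in terms of earlier coefficients, as a matrix of weight $a+1$. For $a=0$ this matrix is $-A$. Since the $\lambda_j$ are distinct, we can solve for $\Psi_{a+1}$ and $\Delta_a$.
\end{proof}

Define left $K[Y]$-linear maps $\psi_j:M\to K((Y^{-1}))$ by $\psi_j(u_l)=\Psi_{lj}$. If $f=\psi_j(w)$, the lemma gives
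\begin{equation} \label{eqPsi}
\psi_j(X_lw)=(\lambda_j-\lambda_l)fY+X_l(f)+f\Delta_{jj},
\end{equation}
where $X_l(f)$ is computed coefficientwise and $\Delta_{jj}$ is the $j$th diagonal entry of $\Delta$.

\begin{lem} \label{lemLeading}
Suppose a chain of displacement $m$ takes $A$ to $\overline A$, with unknowns $\bar u_j$. Then there are nonzero $c_1,\ldots,c_n \in K$ such that
\begin{align*}
\psi_j(\bar u_j)&=c_jY^{m_j}+\text{lower terms},\\
\psi_l(\bar u_j)&=\frac{\bar\alpha_{jl}c_l}{\lambda_l-\lambda_j}Y^{m_l-1}+\text{lower terms} \qquad (l\ne j),\\
\bar\alpha_{jj}&=\alpha_{jj}+X_j(c_j)/c_j.
\end{align*}
A further step $T_{ik}$ multiplies $c_i$ by $(\lambda_i-\lambda_k)/\bar\alpha_{ik}$ and $c_k$ by $\bar\alpha_{ik}/(\lambda_k-\lambda_i)$, and fixes the other $c_j$. Rescaling $\bar u_j$ by $f$ multiplies $c_j$ by $f$.
\end{lem}

\begin{proof}
We show by induction along the chain that $\psi_l$ has order at most $m_l$ on the span of the unknowns, and that the coefficient $c_l$ of $Y^{m_l}$ in $\psi_l(\bar u_l)$ is nonzero. This is clear for the empty chain, where all $c_l=1$.

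Assume it holds for $\overline A$. Since $X_j\bar u_j$ lies in the span, \eqref{eqPsi} shows that $\psi_l(\bar u_j)$ has order less than $m_l$ when $l\ne j$. Applying $\psi_l$ to the $j$th equation of $\overline A$ and comparing coefficients of $Y^{m_l}$ gives the displayed formulas.

After $T_{ik}$, the new span is generated by $X_k\bar u_i$ and the $\bar u_s$ with $s\ne k$. By \eqref{eqPsi} it satisfies the order bounds for $m+e_i-e_k$. The new $c_j$ can be read off from the basis in Proposition~\ref{propLaplace}. The statement about rescaling is clear.
\end{proof}

Let $m\in\mathbb Z^n$ have sum zero, and let $d$ be large. Form a square matrix with rows $(l,a)$ for $0\le a\le d$ and columns $(j,b)$ for $m_j\le b\le d$. Its entry is the coefficient of $Y^b$ in $\psi_j(Y^au_l)$. Let $\tau_m(A)$ be the determinant. Increasing $d$ changes it by at most a sign, and $\tau_0(A)=\pm1$. The entry has weight $a-b$, and summing over rows and columns shows that
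\begin{equation} \label{eqWeight}
\tau_m \text{ is a polynomial of weight } \sum_j\frac{m_j(m_j-1)}2=\frac{|m|^2}2.
\end{equation}
Here $|\cdot|$ is the Euclidean norm. Write $\doteq$ for equality up to a nonzero constant factor.

\begin{prop} \label{propTau}
Let $\overline A$, $m$ and $c_j$ be as in Lemma~\ref{lemLeading}. Then $\tau_m(A)\ne0$, and if $\bar\alpha_{ik}\ne0$ with $i \neq k$ then
\begin{equation} \label{eqPivot}
\tau_{m+e_i-e_k}(A)\doteq\tau_m(A)\,\bar\alpha_{ik}\,c_k/c_i.
\end{equation}
More generally, if a chain starting from $\overline A$ has displacement $p$, then
\begin{equation} \label{eqCocycle}
\tau_{m+p}(A)\doteq\tau_m(A)\,\tau_p(\overline A)\prod_jc_j^{-p_j}.
\end{equation}
\end{prop}

\begin{proof}
By induction along the chain we may assume $\tau_m(A)\neq0$. The columns of its matrix are then a basis of the linear functionals on $F_d$. By Lemma~\ref{lemLeading}, $\bar u_i/c_i$ is the vector of the dual basis that corresponds to the column $(i,m_i)$. The matrix for $m+e_i-e_k$ replaces this column by $(k,m_k-1)$. By Cramer's rule, the determinant is multiplied, up to sign, by the value of the new functional at $\bar u_i/c_i$. This is \eqref{eqPivot}, which also completes the induction.

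Now apply \eqref{eqPivot} along the second chain twice, once with $A$ and once with $\overline A$ as the initial system. The two vectors of leading coefficients evolve by the same multiplicative rules, so their ratio stays equal to $(c_1,\ldots,c_n)$. Comparing the two products gives \eqref{eqCocycle}.
\end{proof}

\begin{rmk}
For four distinct indices, the three-term Pl\"ucker relation says that the $\tau_m$ satisfy the octahedron recurrence, up to signs. The systems in which $S$ is closed lie on the layer $m(S)=\delta(S)$, the last one that a chain can reach.
\end{rmk}

\section{Fuchsian systems} \label{secFuchs}
Call $A$ \emph{Fuchsian} if there is a squarefree polynomial $q$ such that
\begin{itemize}
\item the entries of $qA$ are polynomials of total degree less than $\deg q$, and
\item $X_j\varphi\ne0$ for each $j$ and each irreducible factor $\varphi$ of $q$.
\end{itemize}
The second condition says that no characteristic line is a pole. The \emph{residue} of $A$ along $\varphi$ is the matrix
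\begin{displaymath}
R_\varphi=\left(\frac{\varphi\,\alpha_{jl}}{X_j\varphi}\right)_{j,l}
\end{displaymath}
restricted to the curve $\varphi=0$. Choose a point of each such curve at which $R_\varphi$ is defined. Let $\|R_\varphi\|$ be the Euclidean norm of its entries at that point, and put
\begin{displaymath}
\rho=\sum_{\varphi\mid q}\deg\varphi\cdot\|R_\varphi\|.
\end{displaymath}

\begin{thm} \label{thmFuchs}
If $A$ is Fuchsian, then every set $S$ that occurs satisfies
\begin{displaymath}
\delta(S)\le2\sqrt n\,\rho+n^2\sqrt{\deg q}.
\end{displaymath}
So an $S$-cascade that runs for more than this many steps never ends.
\end{thm}

By \eqref{eqWeight}, the function $\tau_m$ vanishes at infinity to an order quadratic in $m$. In general its poles also have quadratic order. We will show that on a singular layer they are much milder, which leaves no room for a large $m$.

Fix an irreducible factor $\varphi$ of $q$. Let $v$ be its valuation, $O \subset K$ its local ring, and $E$ its residue field. Say that a system is \emph{simple} if its entries have valuation at least $-1$. Its residue is then defined as above. A derivative lowers $v$ by at most one, so for a simple system a polynomial of weight $a$ has valuation at least $-a$.

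\begin{lem} \label{lemSpectrum}
Apply $T_{ik}$ to a simple system whose pivot has valuation $-1$. Then the new system is simple, and its residue has the same eigenvalues.
\end{lem}

\begin{proof}
The construction in Proposition~\ref{propLaplace} divides only by constants and by $\alpha_{ik}$, and it respects weights when $\alpha_{ik}^{-1}$ is given weight $-1$. The $\kappa_j$ have weight zero, while the coefficients of $w$ and the entries of the new system have weight one. Since $v(\alpha_{ik}^{-1})=1$, the new system is simple.

Let $\mathcal D$ be the ring generated by $O$, $\varphi\partial_x$ and $\varphi\partial_y$, and let $\mathcal L=\sum_j\mathcal Du_j$. The formulas for the $\bar u_j$, together with the $i$th equation solved for $u_k$, show that also $\mathcal L=\sum_j\mathcal D\bar u_j$. So it suffices to recover the eigenvalues from $\mathcal L$.

Put $\vartheta=\varphi X_1/(X_1\varphi)$ and $z=\varphi(\varphi_x\partial_y-\varphi_y\partial_x)$. These form a basis of $O\varphi\partial_x+O\varphi\partial_y$, which is closed under brackets. We have $\vartheta\varphi=\varphi$ and $z\varphi=0$. It follows that $[\vartheta,z]\in Oz$ and $\varphi X_j/(X_j\varphi)\in\vartheta+Oz$.

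Using the system, and Lemma~\ref{lemBasis} with $z$ in place of $Y$, we see that the $z^au_j$ form an $O$-basis of $\mathcal L$. Both $\vartheta$ and $z$ map $O$ into $\varphi O$. So $\mathcal L/(\varphi\mathcal L+z\mathcal L)$ is an $E$-vector space with basis $u_1,\ldots,u_n$, and $\vartheta$ acts on it linearly. The matrix of this action is the residue.
\end{proof}

Let $\theta$ and $a$ be the vectors in $\mathbb R^n$ formed by the real parts of the diagonal entries and of the eigenvalues of $R_\varphi$ at the chosen point. Both have norm at most $\|R_\varphi\|$, the second by Schur's inequality.

\begin{prop} \label{propLocal}
Suppose a chain of displacement $m$ takes $A$ to a system in which $\emptyset=S_0\subsetneq\cdots\subsetneq S_h=[n]$ are all closed. For a vector $b$, let $\hat b$ be obtained by averaging $b$ over each block $S_l\setminus S_{l-1}$. Then
\begin{displaymath}
v(\tau_m(A))\ge\ip{\theta}{\hat m}-\tfrac12|a|^2-\tfrac12|m-\hat m|^2.
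\end{displaymath}
\end{prop}

\begin{proof}
We build a second chain from $A$, adapted to $\varphi$, along which every system is simple. As in Corollary~\ref{corComplete}, run the cascades for $S=S_{h-1},\ldots,S_1$ in turn. Before each step, let $t-1$ be the least valuation of an entry in the block $S\times S^c$. If $t>0$, first multiply the unknowns indexed by $S$ by $\varphi^{-t}$. This multiplies the block $S\times S^c$ by $\varphi^{-t}$ and the block $S^c\times S$ by $\varphi^t$, so the system stays simple. Then take a pivot of valuation $-1$ and use Lemma~\ref{lemSpectrum}.

At any stage of this chain, let $m'$ be the displacement. Let $g_j=v(c_j)$, with $c_j$ as in Lemma~\ref{lemLeading}, and let $s=g-m'$. By that lemma, a step $T_{ik}$ adds $e_i-e_k$ to both $g$ and $m'$, while a rescaling subtracts $t$ from $g_j$ for $j \in S$. So $s$ is constant on blocks. The same lemma shows that the $j$th diagonal entry of the residue has increased by $g_j$ since the start.

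Just before a rescaling the residue is block triangular for $S$, and just after it is block triangular the opposite way. So the rescaling subtracts $t$ from the $|S|$ eigenvalues of the $S\times S$ block and fixes the rest. All eigenvalues therefore remain integer shifts of the original ones. They are integral over the local ring of the chosen point, so evaluation at that point extends to them. Let $a'$ be the vector of their real parts.

We claim that
\begin{displaymath}
J=v(\tau_{m'}(A))+\tfrac12|g|^2-\tfrac12|a'|^2+\ip{\theta}{s}
\end{displaymath}
is constant along the chain. In a step $T_{ik}$, the first term changes by $-1-g_i+g_k$ by \eqref{eqPivot}. The second changes by $1+g_i-g_k$, and the others are fixed. In a rescaling, the shifted entries of $a'$ have sum $\theta(S)+g(S)$ beforehand. The four terms then change by
\begin{displaymath}
0,\qquad -tg(S)+\tfrac12|S|t^2,\qquad t\big(\theta(S)+g(S)\big)-\tfrac12|S|t^2,\qquad -t\theta(S),
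\end{displaymath}
which add up to zero. Hence $J=-\frac12|a|^2$ throughout.

Now let $m'$, $g$, $s$ and $a'$ refer to the final system $A'$. All the $S_l$ are closed in $A'$, so $m'(S_l)=\delta(S_l)=m(S_l)$. Reversing our chain and then following the given one, we get a chain from $A'$ of displacement $p=m-m'$. Since $A'$ is simple, \eqref{eqWeight} and \eqref{eqCocycle} give
\begin{align*}
v(\tau_m(A))&\ge v(\tau_{m'}(A))-\tfrac12|p|^2-\ip gp\\
&=v(\tau_{m'}(A))+\tfrac12|g|^2-\tfrac12|m+s|^2\\
&=\tfrac12|a'|^2-\tfrac12|a|^2-\ip\theta s-\tfrac12|m+s|^2.
\end{align*}
The residue of $A'$ is block triangular. The eigenvalues of each diagonal block add up to its trace, and $g = m'+s$ has the same block sums as $m+s$. By the Cauchy--Schwarz inequality,
\begin{displaymath}
|a'|^2\ge|\hat\theta+\hat m+s|^2\ge|\hat m+s|^2+2\ip\theta{\hat m}+2\ip\theta s.
\end{displaymath}
Finally $|m+s|^2=|\hat m+s|^2+|m-\hat m|^2$. Substituting gives the result.
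\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFuchs}]
Among all chains that make $S$ closed, choose one whose displacement $m$ has the least norm. Let $\overline A$ be the resulting system. Suppose $i$ and $k$ are both in $S$ or both in $S^c$, and that $m_k\ge m_i+2$. Then $\bar\alpha_{ik}=0$, since otherwise $T_{ik}$ would keep $S$ closed and decrease $|m|$.

List the elements of $S$ in increasing order of $m_j$, followed by those of $S^c$ in increasing order of $m_j$. Cut the list at the end of $S$, and also wherever $m_j$ jumps up by at least two. By the preceding observation, the initial segments ending at the cuts are all closed in $\overline A$. Within a block, consecutive values of $m_j$ differ by at most one, so $|m-\hat m|^2\le n^3$.

The rational function $\tau=\tau_m(A)$ is nonzero by Proposition~\ref{propTau}. The entries of $A$ have degree at most $-1$, so \eqref{eqWeight} gives
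\begin{displaymath}
\deg\tau\le-\tfrac12|m|^2\le-\tfrac12|\hat m|^2.
\end{displaymath}
On the other hand, $\tau$ has poles only along the factors of $q$. Summing Proposition~\ref{propLocal} over these factors, each weighted by its degree, gives
\begin{displaymath}
\deg\tau\ge-\rho|\hat m|-\tfrac12\rho^2-\tfrac12n^3\deg q.
\end{displaymath}
Together these imply $(|\hat m|-\rho)^2\le2\rho^2+n^3\deg q$, so $|\hat m|\le3\rho+n^{3/2}\sqrt{\deg q}$. The entries of $\hat m$ sum to zero and $S$ is a union of blocks. Therefore $\delta(S)=\hat m(S)\le\frac12\sqrt n\,|\hat m|$, which gives the stated bound.
\end{proof}

\begin{cor}
There is an algorithm which, given a Fuchsian system defined over $\overline{\mathbb Q}$, finds every maximal factor $N_S$ and a chain leading to a block triangular system with irreducible diagonal blocks.
\end{cor}

\begin{proof}
Factor $q$ and compute an upper bound for $\rho$. For each $S$, run one $S$-cascade up to the bound of Theorem~\ref{thmFuchs}. This determines which sets occur, and Lemma~\ref{lemClosed} gives generators for each $N_S$. Then apply Corollary~\ref{corComplete}.
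\end{proof}

\begin{ex}
Let $n=2$ and $S=\{1\}$, and take
\begin{displaymath}
A=\frac1x\left[\begin{array}{cc}0&\nu\\ \nu&0\end{array}\right].
\end{displaymath}
Every system in the cascade is a constant matrix divided by $x$. After $j \geq 1$ steps this matrix has diagonal $(j,-j)$ and eigenvalues $\pm\nu$, and its lower left entry is nonzero. The product of its off-diagonal entries is then $\nu^2-j^2$. So the cascade ends exactly when $\nu$ is an integer, and it takes $|\nu|$ steps. This is the classical behavior of the Euler--Poisson equation. Since $\rho=\sqrt2\,|\nu|$, the linear dependence on $\rho$ in Theorem~\ref{thmFuchs} cannot be improved.
\end{ex}

\section{A few open problems} \label{secConj}
Theorem~\ref{thmMain} reduces generalized factorization to bounding the integers $\delta(S)$. Theorems~\ref{thmConstant} and \ref{thmFuchs} do this by different means, one by counting intersections and the other by counting poles. We expect that the two can be combined, but have no proof.

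\begin{conj}
For systems with constant characteristics and arbitrary coefficients in $\overline{\mathbb Q}(x,y)$, there is a computable upper bound on $\delta(S)$ for all sets $S$ that occur.
\end{conj}

What is missing is an analogue of Proposition~\ref{propLocal} at poles of higher order, along characteristic lines, and at infinity.

A second problem concerns repeated characteristics. The proof of Proposition~\ref{propLaplace} uses the fact that any two of the $X_j$ are independent. It would be interesting to find elementary transformations for systems with repeated characteristics for which Theorem~\ref{thmMain} remains true.

\end{document}
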